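\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Gam}{\mathsf{Gam}}
\allowdisplaybreaks

\title{Estimation in Poisson Noise: Sharp Stability of Linear Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how far the input of a Poisson channel can be from a gamma distribution when the conditional mean estimator is within mean squared error $\epsilon$ of a linear function. A bound of order $\epsilon^{1/4}$ in the L\'evy distance has been stated in the literature. It is shown that this bound is false, and that the largest possible distance is $(C+o(1))/\sqrt{\log(1/\epsilon)}$ with an explicit constant $C$. The result holds for every admissible slope and intercept and needs no assumption on the input. The asymptotically worst inputs are tilted Gauss--Laguerre quadrature rules. In contrast, the output distribution is shown to be within $O(\sqrt\epsilon)$ of the negative binomial in the Hellinger distance. Finally, with a small dark current $\lambda$, the least possible deviation from linearity is shown to be $\exp(-(C'+o(1))/\lambda)$, where $C'$ is given by the first zero of a Bessel function.
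\end{abstract}

\section{Introduction}

The Poisson channel is the standard model for an intensity that is observed through a count. Given an input $X\ge0$, a scaling factor $a>0$ and a dark current $\lambda\ge0$, put $U=aX+\lambda$. The output $Y=\mathcal P(U)$ is drawn according to
\begin{equation}
P_{Y|U}(y|x)=\frac{x^y\eu^{-x}}{y!},\qquad y=0,1,\ldots
\end{equation}
Fix $0<c_1<1$ and $c_2>0$. For $U\sim P$, we measure the deviation of the conditional mean from linearity by
\begin{equation}
\Delta(P)=\E\left[\big(\E[U|Y]-c_1Y-c_2\big)^2\right].
\end{equation}
It is known that $\Delta(P)=0$ exactly when $P$ is the gamma distribution $G$ with rate $\alpha=(1-c_1)/c_1$ and shape $\theta=c_2/c_1$, which forces $\lambda=0$; see \cite{Johnson} and \cite[Thm.~11]{DP}. The stability of this characterization is described by
\begin{equation}
\Omega_{\mathbb L}(\epsilon)=\sup\{\mathbb L(P,G):\ \Delta(P)\le\epsilon\},
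\end{equation}
where $\mathbb L$ is the L\'evy metric and $P$ ranges over all distributions on $[0,\infty)$.

Dytso and Poor raised this question and stated in \cite[Thm.~12]{DP} that
\begin{equation}\label{eq:claim}
\tfrac12\,\Omega_{\mathbb L}(\epsilon)^2\le\frac{\sqrt\epsilon}{1-c_1}.
\end{equation}
They deduced it from a bound on characteristic functions, which was restated for vector channels in \cite[Thm.~2]{DFP}. We show that \eqref{eq:claim} fails for every $(c_1,c_2)$, and we replace it by an asymptotic equality. With $u=\sqrt{1-c_1}$ and $\gamma$ the density of $G$, our main result is
\begin{equation}\label{eq:main}
\lim_{\epsilon\to0}\Omega_{\mathbb L}(\epsilon)\sqrt{\log\frac1\epsilon}=K\max_{t>0}\frac{\sqrt t\,\gamma(t)}{1+\gamma(t)},\qquad
K=\pi\sqrt{\frac{c_1}{2u}\log\frac{1+u}{1-u}} .
\end{equation}

For Gaussian noise, upper bounds of order $1/\sqrt{\log(1/\epsilon)}$ were proved in \cite{CPW} and \cite[Thm.~1]{BD}, and \cite{BD} asks whether that order is tight. Logarithmic rates are also familiar from the estimation of Poisson mixing densities over smoothness classes \cite{RR}. We know of no earlier correct rate for $\Omega_{\mathbb L}$.

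Several of our tools have precedents. The Laguerre functions that diagonalize the Poisson channel around a gamma prior were used by Polyanskiy and Wu \cite{PW} to bound empirical Bayes regret from below. Quadrature rules were used as inputs to the Gaussian channel by Wu and Verd\'u \cite{WV}. A Poincar\'e inequality was used to bound a Hellinger distance in \cite{KHJ}. The one-sided polynomials of Lemma~\ref{lem:posse} go back to Chebyshev, Markov, Stieltjes and Posse \cite[Sec.~I.5]{Freud}. The new observation is that, after one particular exponential tilt, $\Delta(P)\le\epsilon$ behaves to first order like an exact moment constraint of a computable degree.

\subsection{Notation}
We write $\Gam(\alpha,\theta)$ for the law with density $\alpha^\theta x^{\theta-1}\eu^{-\alpha x}/\Gamma(\theta)$. The distribution function of $P$ is $F_P$, and that of $G$ is again written $G$. The L\'evy distance $\mathbb L(P,G)$ is the infimum of all $\ell>0$ such that
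\begin{equation}\label{eq:levy}
G(t-\ell)-\ell\le F_P(t)\le G(t+\ell)+\ell\quad\text{for all }t\in\mathbb R.
\end{equation}
The Kolmogorov distance is $\mathbb K(P,G)=\sup_t|F_P(t)-G(t)|$, and $\Omega_{\mathbb K}$ is defined like $\Omega_{\mathbb L}$.

Let $\beta_j=\Gamma(\theta+j)/(\Gamma(\theta)j!)$, which is of order $(j+1)^{\theta-1}$. The output pmf of $P$ is $p$, and that of $G$ is the negative binomial $q(y)=(1-c_1)^\theta\beta_yc_1^y$. Put
\[
m(y)=\E[U|Y=y],\qquad \bar m(y)=c_1y+c_2,\qquad H^2=\sum_y\big(\sqrt{p(y)}-\sqrt{q(y)}\big)^2 .
\]
The Laguerre polynomial of degree $j$ and parameter $\theta-1$ is $L_j$. We use the constants
\begin{equation}
b=\frac u{c_1},\qquad \kappa=b-\alpha=\frac u{1+u},\qquad z_0=\frac1{1+u},\qquad z_1=\frac1{1-u},\qquad \rho=\frac{z_0}{z_1}.
\end{equation}
They satisfy $z_0=1-\kappa$, $z_1=z_0+2b$, $z_0z_1=z_0+b=1/c_1$, and $K^2=\pi^2\log(1/\rho)/(2b)$. With $\nu=\Gam(b,\theta)$ we have
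\begin{equation}\label{eq:tilt}
\dd G=u^\theta\eu^{\kappa x}\dd\nu .
\end{equation}
The letter $C$ and the constants in $O(\cdot)$ may depend on $c_1$, $c_2$ and any fixed compact interval under discussion, but never on $P$.

\subsection{Contributions and Outline}
\begin{enumerate}
\item Section~\ref{sec:output} studies the output distribution. Theorem~\ref{thm:hell} shows that $H^2=O(\Delta)$, and Lemma~\ref{lem:moments} turns this into approximate moment identities for the tilted input.
\item Section~\ref{sec:quad} studies quadrature inputs. Theorem~\ref{thm:quad} shows that $k$ atoms suffice to make $\Delta$ exponentially small in $k$, which disproves \eqref{eq:claim}. Lemma~\ref{lem:bracket} shows that these inputs bracket every other input with small $\Delta$.
\item Section~\ref{sec:sharp} gives the sharp results:
\begin{itemize}
\item Theorem~\ref{thm:point} finds the largest deviation of $F_P(t)$ from $G(t)$ at each $t>0$;
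\item Theorem~\ref{thm:main} proves \eqref{eq:main} and treats the Kolmogorov metric; and
\item Theorem~\ref{thm:dark} quantifies the failure of linearity under dark current.
\end{itemize}
\end{enumerate}

\section{Properties of the Output Distribution}\label{sec:output}

\subsection{Stability in the Hellinger Distance}
A polynomial stability bound does hold at the output of the channel.

\begin{theorem}\label{thm:hell}
For every distribution $P$ on $[0,\infty)$,
\begin{equation}
H^2\le\frac{2}{1-c_1}\,\E\left[\Big(\sqrt{m(Y)}-\sqrt{\bar m(Y)}\Big)^2\right]\le\frac{2\Delta(P)}{(1-c_1)c_2}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Write $\nabla f(y)=f(y+1)-f(y)$ and $\mathcal D(f,g)=\sum_y\bar m(y)q(y)\nabla f(y)\nabla g(y)$. Take $f=\sqrt{p/q}$. The identities $(y+1)p(y+1)=m(y)p(y)$ and $(y+1)q(y+1)=\bar m(y)q(y)$ give
\begin{equation}\label{eq:energy}
\bar m(y)q(y)\big(\nabla f(y)\big)^2=p(y)\Big(\sqrt{m(y)}-\sqrt{\bar m(y)}\Big)^2 .
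\end{equation}
The normalized Meixner polynomials $M_j$ form an orthonormal basis of $L^2(q)$ and satisfy \cite[Sec.~9.10]{KLS}
\[
\bar m(y)\nabla M_j(y)-y\nabla M_j(y-1)=-(1-c_1)jM_j(y).
\]
Summation by parts gives $\mathcal D(g,M_j)=(1-c_1)j\langle g,M_j\rangle_q$ for $g\in L^2(q)$. In particular the $M_j$ are orthogonal for $\mathcal D$, and Bessel's inequality for $\mathcal D$ yields
\[
\mathcal D(f,f)\ge(1-c_1)\sum_{j\ge1}\langle f,M_j\rangle_q^2=(1-c_1)\Big(1-\big(\textstyle\sum_y\sqrt{p(y)q(y)}\big)^2\Big)\ge(1-c_1)\dfrac{H^2}2 .
\]
By \eqref{eq:energy}, this is the first inequality. The second follows from $(\sqrt m-\sqrt{\bar m})^2\le(m-\bar m)^2/c_2$.
\end{IEEEproof}

The order is optimal. Indeed, $P=\Gam(\alpha,\theta+\tau)$ has $\Delta(P)=c_1^2\tau^2$, while $|p(0)-q(0)|$ is of order $|\tau|$ as $\tau\to0$.

\subsection{Approximate Moment Identities}
The next lemma transfers Theorem~\ref{thm:hell} to the input.

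\begin{lem}\label{lem:moments}
Let $\Delta(P)\le\epsilon$ and $\dd\mu=u^{-\theta}\eu^{-\kappa x}\dd P$. For $k\ge1$ and every polynomial $R$ of degree at most $2k$,
\begin{equation}
\left|\int R\dd\mu-\int R\dd\nu\right|\le\delta_k\int|R|\dd\nu,\qquad \delta_k=Ck^{\theta+1}\left(\sqrt\epsilon\,\rho^{-k}+\epsilon\rho^{-2k}\right).
\end{equation}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:moments}.
\end{IEEEproof}

The second term of $\delta_k$ accounts for mass that $P$ may place far in the tail. Both terms cease to be small at the same point, $\rho^{2k}\approx\epsilon$. This is why our results need no tail assumption.

\section{Properties of Quadrature Inputs}\label{sec:quad}

Let $\nu_k$ be the $k$-point Gauss rule for $\nu$. Its nodes $0<x_1<\dots<x_k$ are the zeros of $L_k(bx)$, its weights $w_i$ are positive, and it integrates polynomials of degree at most $2k-1$ exactly. Guided by \eqref{eq:tilt}, set
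\begin{equation}
r_i=u^\theta\eu^{\kappa x_i}w_i,\qquad S_i=\sum_{j\le i}r_j,\qquad S_0=0.
\end{equation}
The \emph{quadrature input} $P_k$ puts mass $r_i/S_k$ at $x_i$. We use the following classical facts:
\begin{equation}\label{eq:extreme}
x_k=O(k),\qquad x_1=\frac{\mathsf j^2}{4bk}+O(k^{-2}),\qquad w_i\propto\frac1{x_iL_k'(bx_i)^2},
\end{equation}
where $\mathsf j$ is the first positive zero of the Bessel function $J_{\theta-1}$; see \cite[Thm.~6.31.2]{Szego}, \cite[22.16.8]{AS} and \cite[(15.3.5)]{Szego}, respectively. Also,
\begin{equation}\label{eq:under}
\int\eu^{sx}\dd\nu_k\le\int\eu^{sx}\dd\nu=(1-s/b)^{-\theta},\qquad 0\le s<b,
\end{equation}
because the Hermite interpolant of $\eu^{sx}$ at the doubled nodes lies below $\eu^{sx}$. Taking $s=\kappa$ gives $S_k\le1$.

\subsection{Near Linearity of the Conditional Mean}

\begin{theorem}\label{thm:quad}
For all large $k$,
\begin{equation}
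\Delta(P_k)\le Ck^{2\theta+4}\rho^{2k},\qquad 1-S_k\le Ck^\theta\rho^{2k}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:quad}.
\end{IEEEproof}

\begin{corollary}
For every $(c_1,c_2)$, no bound $\Omega_{\mathbb L}(\epsilon)\le C\epsilon^\tau$ with $\tau>0$ can hold. In particular, \eqref{eq:claim} is false.
\end{corollary}
\begin{IEEEproof}
The function $F_{P_k}$ is constant on some open subinterval of $[1,2]$ of length $d=1/(k+1)$. Applying \eqref{eq:levy} at its two ends gives $(d-2\ell)\min_{[1,2]}\gamma\le2\ell$. Hence $\mathbb L(P_k,G)\ge1/(Ck)$, whereas $\Delta(P_k)$ decays exponentially.
\end{IEEEproof}

\begin{remark}
The proof in \cite[App.~G]{DP} substitutes $\mathrm{i}s=\eu^{\mathrm{i}t}-1$ and then uses $|\eu^{\mathrm{i}tY}|=1$ for all real $s$. For real $s\ne0$, however, $t$ is not real, and $|\eu^{\mathrm{i}tY}|=(1+s^2)^{Y/2}$. The characteristic function bound in \cite[Thm.~12]{DP} implies \eqref{eq:claim}, so it is false as well. The same applies to \cite[Thm.~2]{DFP}, already in dimension one. The characterizations of exact linearity in these papers are not affected.
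\end{remark}

\subsection{Bracketing of Other Inputs}

\begin{lem}\label{lem:posse}
Let $\psi$ be entire with nonnegative Taylor coefficients, and let $1\le i\le k$. There are polynomials $R^\pm$ of degree at most $2k-2$ such that
\begin{equation}
R^-\le\psi1_{[0,x_i)}\le\psi1_{[0,x_i]}\le R^+\quad\text{on }[0,\infty),
\end{equation}
and the two outer inequalities are equalities at every node.
\end{lem}
\begin{IEEEproof}
Put $f^+=\psi1_{[0,x_i]}$ and $f^-=\psi1_{[0,x_i)}$. Let $Z$ list $x_i$ once and every other node twice, and let $R^\pm$ be the Hermite interpolant of $f^\pm$ on $Z$. If $x\ge0$ is not a node, then, in terms of divided differences,
\[
f^\pm(x)-R^\pm(x)=f^\pm[Z,x]\,(x-x_i)\prod_{j\ne i}(x-x_j)^2 .
\]
Split the list $(Z,x)$ into the points $\mathcal A$ to the left of $x_i$ and the points $\mathcal B$ to its right. Assign $x_i$ itself to $\mathcal A$ for $f^+$ and to $\mathcal B$ for $f^-$. The residue formula for divided differences gives
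\[
f^\pm[Z,x]=(-1)^{|\mathcal B|}\Psi[\mathcal A],\qquad \Psi(t)=\frac{\psi(t)}{\prod_{z\in\mathcal B}(z-t)},
\]
with $\Psi[\emptyset]=0$. All derivatives of $\Psi$ are nonnegative on $[0,\min\mathcal B)$, so $\Psi[\mathcal A]\ge0$. For $f^+$, the number $|\mathcal B|$ is even exactly when $x<x_i$, which gives $f^+\le R^+$. For $f^-$ the parity is reversed, which gives $f^-\ge R^-$.
\end{IEEEproof}

\begin{lem}\label{lem:bracket}
If $\Delta(P)\le\epsilon$, then for $1\le i\le k$,
\begin{equation}\label{eq:bracket}
S_{i-1}-2\delta_k\le P([0,x_i))\le F_P(x_i)\le S_i+\delta_k .
\end{equation}
Moreover, $S_{i-1}\le G(x_i)\le S_i$.
\end{lem}
\begin{IEEEproof}
Take $\psi(x)=u^\theta\eu^{\kappa x}$ in Lemma~\ref{lem:posse}. Then $\int R^-\dd\mu\le P([0,x_i))$ and $F_P(x_i)\le\int R^+\dd\mu$. Exactness of $\nu_k$ gives $\int R^-\dd\nu=S_{i-1}$ and $\int R^+\dd\nu=S_i\le1$. Since $R^+\ge0$ and $|R^-|\le2R^+-R^-$, we have $\int|R^+|\dd\nu\le1$ and $\int|R^-|\dd\nu\le2$. Now apply Lemma~\ref{lem:moments}. The last claim is the case $P=G$, $\epsilon=0$.
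\end{IEEEproof}

\subsection{Asymptotics of the Atoms}
To obtain exact constants we need to know that $G$ passes through the middle of each jump of $F_{P_k}$. This is part 2) of the next lemma.

\begin{lem}\label{lem:atoms}
Let $h=h_k=\pi/\sqrt{b(4k+2\theta)}$, and let $I\subset(0,\infty)$ be a compact interval. The following hold as $k\to\infty$.
\begin{enumerate}
\item Every interval of length $2h$ contained in $[(\theta+1)h,k^{1/4}]$ has some $\sqrt{x_i}$ in its interior.
\item Uniformly over the nodes $x_i\in I$, both $S_i-G(x_i)$ and $G(x_i)-S_{i-1}$ equal $h\sqrt{x_i}\,\gamma(x_i)+o(h)$.
\item For every $t\in I$ there is an integer $n\in[k,k+k^{2/3}]$ such that $\nu_n$ has a node within $C/k$ of $t$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:atoms}.
\end{IEEEproof}

\section{Sharp Stability of Linear Estimators}\label{sec:sharp}

\subsection{How Far Can the Input Be from Gamma?}
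Write $\sigma=K/\sqrt{\log(1/\epsilon)}$, with $K$ as in \eqref{eq:main}. We first treat a single point of the distribution function.

\begin{theorem}\label{thm:point}
As $\epsilon\to0$, uniformly for $t$ in compact subsets of $(0,\infty)$ and for either sign,
\begin{equation}
\sup_{P:\,\Delta(P)\le\epsilon}\pm\big(F_P(t)-G(t)\big)=\sigma\sqrt t\,\gamma(t)+o(\sigma).
\end{equation}
Quadrature inputs attain the supremum up to $o(\sigma)$.
\end{theorem}
\begin{IEEEproof}
Define the real number $k_\epsilon$ by $\rho^{2k_\epsilon}=\epsilon$. Call an integer $n$ \emph{low} if $k_\epsilon-n$ lies in $[k_\epsilon^{2/3},3k_\epsilon^{2/3}]$, and \emph{high} if $n-k_\epsilon$ does. In both cases $h_n/\sigma\to1$. For low $n$, the number $\delta_n$ is smaller than every power of $\sigma$. For high $n$ and small $\epsilon$, Theorem~\ref{thm:quad} gives $\Delta(P_n)\le\epsilon$ and $1-S_n=o(\sigma)$.

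Apply part 3) of Lemma~\ref{lem:atoms} at the points $t\pm C'\sigma^2$, with $C'$ large. It shows that, on either prescribed side of $t$, there is a node within $O(\sigma^2)$ of $t$. The order of its rule may be chosen low, and it may also be chosen high.

Let $\Delta(P)\le\epsilon$, and take such a node $x_i>t$ of low order $n$. By Lemma~\ref{lem:bracket} and part 2) of Lemma~\ref{lem:atoms},
\[
F_P(t)\le S_i+\delta_n=G(t)+\sigma\sqrt t\,\gamma(t)+o(\sigma).
\]
A node $x_i<t$ of low order gives $F_P(t)\ge S_{i-1}-2\delta_n=G(t)-\sigma\sqrt t\,\gamma(t)+o(\sigma)$.

Conversely, let $n$ be high. If the node satisfies $x_i<t$, then
\[
F_{P_n}(t)\ge S_i=G(t)+\sigma\sqrt t\,\gamma(t)+o(\sigma).
\]
If it satisfies $x_i>t$, then $F_{P_n}(t)\le S_{i-1}/S_n=G(t)-\sigma\sqrt t\,\gamma(t)+o(\sigma)$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $0<c_1<1$ and $c_2>0$. As $\epsilon\to0$,
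\begin{equation}\label{eq:L}
\Omega_{\mathbb L}(\epsilon)=\frac{KM+o(1)}{\sqrt{\log(1/\epsilon)}},\qquad M=\max_{t>0}\frac{\sqrt t\,\gamma(t)}{1+\gamma(t)} .
\end{equation}
If $\theta>1/2$, then
\begin{equation}\label{eq:K}
\Omega_{\mathbb K}(\epsilon)=\frac{K\sqrt\alpha}{\Gamma(\theta)}\left(\frac{\theta-1/2}{\eu}\right)^{\theta-1/2}\frac{1+o(1)}{\sqrt{\log(1/\epsilon)}} .
\end{equation}
If $\theta\le1/2$, then $\Omega_{\mathbb K}(\epsilon)$ lies between two positive constant multiples of $(\log(1/\epsilon))^{-\theta}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

For example, $c_1=c_2=1/2$ corresponds to the unit exponential distribution. Then $K\approx2.480$, $M\approx0.278$ and $KM\approx0.689$.

\begin{remark}
Theorem~\ref{thm:main} shows that the worst case in Poisson noise has the same order as the Gaussian upper bounds of \cite{CPW,BD}. The one exception is the Kolmogorov metric with $\theta<1/2$. There the singularity of $\gamma$ at the origin makes the rate slower.
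\end{remark}

\subsection{How Linear Can the Estimator Be under Dark Current?}
Exact linearity is impossible for $\lambda>0$ \cite[Thm.~11]{DP}. To measure the obstruction, let $Y=\mathcal P(aX+\lambda)$ and define
\begin{equation}
\mathcal E(\lambda)=\inf_{X\ge0}\E\left[\big(a\E[X|Y]+\lambda-c_1Y-c_2\big)^2\right]=\inf_{P:\,P([\lambda,\infty))=1}\Delta(P).
\end{equation}

\begin{theorem}\label{thm:dark}
We have $\mathcal E(\lambda)>0$ for every $\lambda>0$. As $\lambda\to0$,
\begin{equation}
\log\frac1{\mathcal E(\lambda)}=\frac{K^2\mathsf j^2}{\pi^2\lambda}+O\left(\log\frac1\lambda\right),
\end{equation}
where $\mathsf j$ is the first positive zero of $J_{\theta-1}$.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:extreme}, for small $\lambda$ there is $k=\mathsf j^2/(4b\lambda)+O(1)$ with $x_1\ge\lambda$. Then $P_k$ is admissible, and Theorem~\ref{thm:quad} gives $\mathcal E(\lambda)\le C\lambda^{-2\theta-4}\rho^{2k}$.

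There is also $k=\mathsf j^2/(4b\lambda)+O(1)$ with $x_1\le\lambda-\lambda^2$. For this $k$, let
\[
R(x)=(x-\lambda)\Lambda(x)^2,\qquad \Lambda(x)=\prod_{i=2}^k\frac{x-x_i}{x_1-x_i}.
\]
Exactness of $\nu_k$ gives
\[
\int R\dd\nu=(x_1-\lambda)w_1\le-\lambda^2w_1,\qquad \int|R|\dd\nu\le\int(x+\lambda)\Lambda^2\dd\nu\le2\lambda w_1 .
\]
If $P([\lambda,\infty))=1$, then $\int R\dd\mu\ge0$. Lemma~\ref{lem:moments} with $\epsilon=\Delta(P)$ therefore forces $\delta_k\ge\lambda/2$. It follows that $\Delta(P)\ge\lambda^{2\theta+4}\rho^{2k}/C$.

In both bounds, $2k\log(1/\rho)=K^2\mathsf j^2/(\pi^2\lambda)+O(1)$. Finally, $\mathcal E$ is nondecreasing, so it is positive for all $\lambda>0$.
\end{IEEEproof}

For $c_1=c_2=1/2$, the constant $K^2\mathsf j^2/\pi^2$ is about $3.604$.

\begin{remark}
The Bregman loss $B(m,\bar m)=m\log(m/\bar m)-m+\bar m$ lies between $(\sqrt m-\sqrt{\bar m})^2$ and $(m-\bar m)^2/c_2$. Lemma~\ref{lem:moments} uses its hypothesis only through $H^2\le C\epsilon$. By Theorem~\ref{thm:hell}, Theorems~\ref{thm:point}--\ref{thm:dark} therefore hold with the same constants when $\Delta(P)$ is replaced by $\E[B(m(Y),\bar m(Y))]$ or by $H^2$.
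\end{remark}

\section{Conclusion and Outlook}
A nearly linear conditional mean determines the output distribution of the Poisson channel to accuracy $\sqrt\epsilon$. It determines the input distribution, in the L\'evy metric, only to accuracy $KM/\sqrt{\log(1/\epsilon)}$. Quadrature inputs achieve this worst case, and they also give the optimal exponent under a small dark current.

The following questions are not settled here:
\begin{itemize}
\item For the Kolmogorov metric with $\theta\le1/2$, we have found the order but not the constant.
\item For vector Poisson channels, a sharp replacement for \cite[Thm.~2]{DFP} is still missing.
\item For Gaussian noise, tilted Gauss--Hermite rules are natural candidates for the worst inputs. The corresponding tilt does not have nonnegative derivatives on the whole line, so Lemma~\ref{lem:posse} would need a substitute.
\end{itemize}

\appendices

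\section{Proof of Lemma~\ref{lem:moments}}\label{app:moments}
Consider the M\"obius map
\begin{equation}\label{eq:mobius}
z(\zeta)=\frac{z_0-z_1\zeta}{1-\zeta}=z_0-\frac{2b\zeta}{1-\zeta},
\end{equation}
and define functions $g_j$ on the nonnegative integers by
\[
\sum_{j\ge0}g_j(y)\zeta^j=(1-\zeta)^{-\theta}z(\zeta)^y,\qquad|\zeta|<1 .
\]
We establish three properties of $g_j$.

First, $z(\rho)=0$ and $z(-\rho)=1$, so the disc $|\zeta|\le\rho$ is mapped onto the disc with diameter $[0,1]$. Cauchy's estimate gives
\begin{equation}\label{eq:sup}
\sup_y|g_j(y)|\le(1-\rho)^{-\theta}\rho^{-j}.
\end{equation}
This bound also justifies the exchanges of summation below, for $|\zeta|,|\zeta'|<\rho$.

Second, $\E[z^Y|U=x]=\eu^{-(1-z)x}$, and the Laguerre generating function is $\sum_jL_j(x)\zeta^j=(1-\zeta)^{-\theta}\eu^{-x\zeta/(1-\zeta)}$. Comparing coefficients gives
\begin{equation}\label{eq:unbiased}
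\E[g_j(Y)|U=x]=\eu^{-\kappa x}L_j(2bx).
\end{equation}

Third, $\sum_yq(y)z^y=(1-c_1)^\theta(1-c_1z)^{-\theta}$. From $c_1z_0z_1=1$, $c_1z_0^2=\rho$ and $c_1z_1^2=1/\rho$ we get
\[
(1-\zeta)(1-\zeta')\big(1-c_1z(\zeta)z(\zeta')\big)=(1-\rho)(1-\zeta\zeta'/\rho).
\]
Hence
\[
\sum_{i,j}\langle g_i,g_j\rangle_q\,\zeta^i\zeta'^j=\left(\frac{1-c_1}{1-\rho}\right)^\theta(1-\zeta\zeta'/\rho)^{-\theta},
\]
and so $\langle g_j,g_j\rangle_q\le C\beta_j\rho^{-j}$.

Now write $p-q=2\sqrt q(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)^2$. Use \eqref{eq:unbiased}, then the Cauchy--Schwarz inequality on the first term and \eqref{eq:sup} on the second:
\begin{equation}\label{eq:coef}
\left|\int L_j(2bx)\dd(\mu-\nu)\right|=u^{-\theta}\left|\sum_yg_j(y)\big(p(y)-q(y)\big)\right|\le C\left(\sqrt{\beta_j}\,\rho^{-j/2}H+\rho^{-j}H^2\right).
\end{equation}

Expand $R(x)=\sum_{j\le2k}a_jL_j(2bx)$. The polynomials $L_j(2bx)$ are orthogonal with squared norm $\beta_j$ under $\Gam(2b,\theta)$, whose density with respect to $\nu$ is $2^\theta\eu^{-bx}$. Moreover, $|L_j(x)|\le\max(\beta_j,2)\eu^{x/2}$ for $x\ge0$ \cite[22.14.13--14]{AS}. Therefore
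\[
|a_j|=\frac{2^\theta}{\beta_j}\left|\int R(x)L_j(2bx)\eu^{-bx}\dd\nu\right|\le2^\theta\max(1,2/\beta_j)\int|R|\dd\nu .
\]
Multiply this by \eqref{eq:coef} and sum over $j\le2k$. The factors involving $\beta_j$ are $O(k^{\theta+1})$, the remaining sums are geometric, and $H^2\le C\epsilon$ by Theorem~\ref{thm:hell}. This gives the lemma.

\section{Proof of Theorem~\ref{thm:quad}}\label{app:quad}
In this appendix $p$ denotes $S_k$ times the output pmf of $P_k$. By \eqref{eq:tilt}, for $|z|<1/c_1$,
\begin{equation}
D(z):=\sum_y\big(p(y)-q(y)\big)z^y=u^\theta\int\eu^{(z-z_0)x}\dd(\nu_k-\nu).
\end{equation}
The integral is analytic in the half-plane $\operatorname{Re}z<z_0+b=1/c_1$. By exactness of $\nu_k$, it vanishes to order at least $2k$ at $z_0$.

The map \eqref{eq:mobius} sends the unit disc onto this half-plane, with inverse $\zeta(z)=(z_0-z)/(z_1-z)$. If $|\zeta|\le1-1/k$, then $\operatorname{Re}(z(\zeta)-z_0)\le b(2k-2)/(2k-1)$, and \eqref{eq:under} gives $|D(z(\zeta))|\le2(2k)^\theta$. By the Schwarz lemma, for $k\ge2$,
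\begin{equation}\label{eq:schwarz}
|D(z(\zeta))|\le Ck^\theta|\zeta|^{2k},\qquad|\zeta|\le1-1/k .
\end{equation}
Since $D(1)=S_k-1$ and $\zeta(1)=-\rho$, the bound on $1-S_k$ follows.

On the circle $|z|^2=z_0z_1=1/c_1$ we have $|\zeta(z)|^2=\rho$. On the circle $|z|=c_1^{-1/2}(1+1/k)$ we therefore have $|\zeta(z)|\le\sqrt\rho+C/k$ for large $k$, and \eqref{eq:schwarz} gives $|D(z)|\le Ck^\theta\rho^k$. Also,
\[
\frac{(y+1)^2}{q(y)}\le C(y+1)^3c_1^{-y}\le Ck^3c_1^{-y}(1+1/k)^{2y}.
\]
Parseval's identity on the larger circle now yields
\begin{equation}\label{eq:chi}
\sum_y(y+1)^2\frac{(p(y)-q(y))^2}{q(y)}\le Ck^{2\theta+3}\rho^{2k}.
\end{equation}

Let $f=\sqrt{p/q}$. Identity \eqref{eq:energy} is homogeneous in $p$, so it applies here. Since $m(y)\le x_k=O(k)$, we have $(\sqrt{m(y)}+\sqrt{\bar m(y)})^2\le Ck(y+1)$. Thus
\begin{align}
S_k\Delta(P_k)&\le Ck\sum_y(y+1)\bar m(y)q(y)\big(\nabla f(y)\big)^2\notag\\
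&\le Ck\sum_y(y+1)^2q(y)\big(f(y)-1\big)^2 .
\end{align}
The last step uses $(\nabla f(y))^2\le2(f(y+1)-1)^2+2(f(y)-1)^2$ and $\bar m(y)q(y)=(y+1)q(y+1)$. Finally, $|f-1|\le|f^2-1|=|p-q|/q$ and $S_k\to1$, so \eqref{eq:chi} gives the bound on $\Delta(P_k)$.

\section{Proof of Lemma~\ref{lem:atoms}}\label{app:atoms}
Put $s_i=\sqrt{x_i}$, and let
\[
\varphi(s)=2s\gamma(s^2)\propto s^{2\theta-1}\eu^{-\alpha s^2}
\]
be the density of the square root of a variable with law $G$. The function $v(s)=s^{\theta-1/2}\eu^{-bs^2/2}L_k(bs^2)$ has the positive zeros $s_i$ and satisfies \cite[(5.1.2)]{Szego}
\begin{equation}
v''+Qv=0,\qquad Q(s)=\frac{\pi^2}{h^2}-b^2s^2+\frac{1/4-(\theta-1)^2}{s^2}.
\end{equation}

\emph{Part 1).} On $[(\theta+1)h,k^{1/4}]$ we have $Q\ge(\pi^2-2)/h^2>(\pi/2h)^2$ for large $k$. The claim follows from Sturm's comparison theorem.

\emph{Part 2).} Fix $J=[\eta,T]$ with $0<\eta<1$ and $T>2$. On $J$ we have $Q=\pi^2/h^2+O(1)$ and $Q'=O(1)$. Sturm's theorem gives $s_{i+1}-s_i=h+O(h^3)$ there.

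The function $W=v'^2+Qv^2$ satisfies $W'=Q'v^2=O(h^2)W$. Hence the values $v'(s_i)^2=W(s_i)$ agree on $J$ up to a factor $1+O(h^2)$. The weight formula in \eqref{eq:extreme} is equivalent to $r_i\propto\varphi(s_i)/v'(s_i)^2$. Consequently,
\begin{equation}\label{eq:mass}
r_i=Ah\,\varphi(s_i)\big(1+O(h^2)\big),\qquad s_i\in J .
\end{equation}
Here $A=A_k>0$ is fixed by requiring no error at the first $s_i\ge1$, so it does not depend on $J$.

For $\chi(x)=1$ or $\chi(x)=x$, define
\[
d_i^\chi=\sum_{j<i}\chi(x_j)r_j+\tfrac12\chi(x_i)r_i-\int_0^{x_i}\chi\dd G .
\]
Apply Lemma~\ref{lem:posse} with $\psi=u^\theta\chi(x)\eu^{\kappa x}$ and integrate against $\nu$. This gives
\begin{equation}\label{eq:dbound}
|d_i^\chi|\le\tfrac12\chi(x_i)r_i .
\end{equation}
For $s_i<s_j$ in $J$, the sums in $d_j^\chi-d_i^\chi$ form a trapezoidal rule. By \eqref{eq:mass} and the spacing estimate,
\begin{equation}\label{eq:trap}
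d_j^\chi-d_i^\chi=(A-1)\int_{s_i}^{s_j}\chi(s^2)\varphi(s)\dd s+O(Ah^2).
\end{equation}

Take $\chi(x)=x$, and let $s_i$ and $s_j$ be the first and last zeros in $J$. Then \eqref{eq:mass}--\eqref{eq:trap} give
\[
\limsup_{k\to\infty}\frac{|A-1|}{Ah}\le\frac{\eta^2\varphi(\eta)+T^2\varphi(T)}{2\int_\eta^Ts^2\varphi(s)\dd s}.
\]
The right side tends to zero as $\eta\to0$ and $T\to\infty$. Hence $A=1+o(h)$.

Now take $\chi=1$, with $s_j$ still the last zero in $J$. Then \eqref{eq:dbound} and \eqref{eq:trap} give $|d_i^1|\le\frac12h\varphi(T)+o(h)$ for all $s_i\in J$. Since $T$ may be arbitrarily large, $d_i^1=o(h)$ uniformly for $x_i\in I$. The claim follows from
\[
S_i-G(x_i)=\tfrac12r_i+d_i^1,\qquad G(x_i)-S_{i-1}=\tfrac12r_i-d_i^1,\qquad \tfrac12r_i=h\sqrt{x_i}\,\gamma(x_i)+o(h).
\]

\emph{Part 3).} By Fej\'er's formula \cite[Thm.~8.22.1]{Szego}, uniformly on compact subsets of $(0,\infty)$, the value $L_n(bt)$ is a positive multiple of
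\[
\cos\left(2\sqrt{nbt}-\frac{(2\theta-1)\pi}4\right)+O(n^{-1/2}).
\]
As $n$ runs through $[k,k+k^{2/3}]$, the phase increases by more than $\pi$, in steps of size $O(k^{-1/2})$. So for some $n$ it is within $O(k^{-1/2})$ of a zero of the cosine. Replacing $t$ by $t\pm C'/k$ moves the phase by an amount of order $\pm C'k^{-1/2}$. For a large fixed $C'$, the polynomial therefore has opposite signs at these two points and a zero between them.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Theorem~\ref{thm:point} covers compact subsets of $(0,\infty)$. We first prove a coarser estimate that is valid everywhere. Let $\Phi(s)=G(s^2)$ for $s\ge0$ and $\Phi(s)=0$ for $s<0$. Its density is the function $\varphi$ of Appendix~\ref{app:atoms}.

\subsection{A Uniform Estimate}
We claim that there is a constant $C_1$ such that, for small $\epsilon$, all $P$ with $\Delta(P)\le\epsilon$ and all $s\ge0$,
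\begin{equation}\label{eq:coarse}
\Phi(s-C_1\sigma)-\delta'\le F_P(s^2)\le\Phi(s+C_1\sigma)+\delta',
\end{equation}
where $\delta'$ is smaller than every power of $\sigma$.

Fix a low order $k$, in the sense of the proof of Theorem~\ref{thm:point}. Put $h=h_k$ and $\delta'=2\delta_k+1-\Phi(k^{1/4}/2)$.

If $s\le k^{1/4}/2$, part 1) of Lemma~\ref{lem:atoms} gives two zeros $s_i<s_{i+1}$ in $[s,s+(\theta+5)h]$. By Lemma~\ref{lem:bracket},
\[
F_P(s^2)\le S_i+\delta_k\le G(x_{i+1})+\delta_k\le\Phi(s+(\theta+5)h)+\delta' .
\]
For larger $s$ the upper bound holds because $\Phi(s)+\delta'\ge1$.

If $(\theta+5)h\le s\le k^{1/4}$, there are two zeros $s_{i-1}<s_i$ in $[s-4h,s]$, and
\[
F_P(s^2)\ge S_{i-1}-2\delta_k\ge G(x_{i-1})-2\delta_k\ge\Phi(s-4h)-2\delta_k .
\]
For larger $s$, this estimate at $k^{1/4}$ and monotonicity give $F_P(s^2)\ge1-\delta'$. For smaller $s$ we have $\Phi(s-(\theta+5)h)=0$. Since $h/\sigma\to1$, \eqref{eq:coarse} holds with $C_1=\theta+6$.

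\subsection{The L\'evy Metric}
The function defining $M$ is continuous and tends to zero at $0$ and at $\infty$, so its maximum is attained. Fix $0<\tau<M$.

For the upper bound, let $\ell=(M+\tau)\sigma$ and $\Delta(P)\le\epsilon$. Choose $\eta>0$ with $2C_1\sqrt\eta<M$, and $T>1+\eta$ with $C_1\sup_{s\ge\sqrt T-1}\varphi(s)<M$. We verify \eqref{eq:levy} for small $\epsilon$. It is trivial for $t<0$.
\begin{itemize}
\item For $0\le t\le\eta$, both numbers $(\sqrt t\pm C_1\sigma)^2$ are within $\ell$ of $t$. Moreover, $t<\ell$ whenever $\sqrt t<C_1\sigma$. Since $\delta'\le\ell$, \eqref{eq:coarse} gives \eqref{eq:levy}.
\item For $t\ge T$, \eqref{eq:coarse} gives $|F_P(t)-G(t)|\le M\sigma+\delta'\le\ell$.
\item For $\eta\le t\le T$, we have uniformly
\[
|G(t\pm\ell)-G(t)|+\ell=\ell(1+\gamma(t))+o(\sigma)\ge\sigma\sqrt t\,\gamma(t)+\tau\sigma+o(\sigma).
\]
By Theorem~\ref{thm:point}, this exceeds $|F_P(t)-G(t)|$.
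\end{itemize}
Hence $\Omega_{\mathbb L}(\epsilon)\le(M+\tau)\sigma$.

For the lower bound, let $t$ attain $M$ and let $\ell=(M-\tau)\sigma$. Then
\[
G(t+\ell)+\ell\le G(t)+\sigma\sqrt t\,\gamma(t)-\tau\sigma+o(\sigma).
\]
By Theorem~\ref{thm:point}, some $P$ with $\Delta(P)\le\epsilon$ violates \eqref{eq:levy} at $t$. Hence $\Omega_{\mathbb L}(\epsilon)\ge(M-\tau)\sigma$ for small $\epsilon$. Letting $\tau\to0$ proves \eqref{eq:L}.

\subsection{The Kolmogorov Metric}
If $\theta>1/2$, then $\varphi$ tends to zero at $0$ and at $\infty$. By \eqref{eq:coarse}, outside a sufficiently large compact subset of $(0,\infty)$, the deviation $|F_P-G|$ is at most an arbitrarily small multiple of $\sigma$. Theorem~\ref{thm:point} then gives
\[
\Omega_{\mathbb K}(\epsilon)/\sigma\to\max_{t>0}\sqrt t\,\gamma(t).
\]
The maximum is attained at $t=(\theta-1/2)/\alpha$, which gives \eqref{eq:K}.

If $\theta\le1/2$, then $\varphi$ is decreasing on $(0,\infty)$, and \eqref{eq:coarse} gives
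\[
\mathbb K(P,G)\le\Phi(C_1\sigma)+\delta'=O(\sigma^{2\theta}).
\]
Conversely, for a high order $n$ we have $\Delta(P_n)\le\epsilon$, and $P_n$ has no mass below $x_1$. By \eqref{eq:extreme}, $\mathbb K(P_n,G)\ge G(x_1)\ge\sigma^{2\theta}/C$.

\end{document}
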